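\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Hofer geodesics and their lifts to the\\ contactomorphism group of $\R^{2n}\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arlove proved that autonomous Hamiltonians with small Hessian lift to geodesics for several norms on the contactomorphism group of $\R^{2n}\times S^1$, and asked which Hofer geodesics lift in this way. We show that not all of them do. For every $n\geq1$ we construct a non-negative autonomous Hamiltonian whose flow minimizes the Hofer length, but whose lift can be shortened for the Shelukhin norm. In particular, lifting is not an isometry. In the positive direction, we replace the Hessian bound by a one-sided $C^0$ condition, which also applies to contact Hamiltonians that are not lifts. For monotone toric Hamiltonians of any size we compute the Shelukhin and oscillation norms, and we find that our condition characterizes the Shelukhin geodesics among their flows.
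\end{abstract}

\section{Introduction}

A classical theorem of Hofer \cite{Ho,HZ} says that the flow of a compactly supported autonomous Hamiltonian on $\R^{2n}$ minimizes the Hofer length as long as it has no non-constant closed orbit. Length minimizing paths were studied further by Bialy and Polterovich \cite{BP} and by Lalonde and McDuff \cite{LM}. In this paper a \emph{geodesic} is always a path whose length is minimal among all paths with the same endpoints.

Consider now $\R^{2n}\times S^1$, where $S^1=\R/\mathbb Z$, with the contact form $\alpha=dz-\sum y_i\,dx_i$. The identity component $\Cont_0^c$ of its group of compactly supported contactomorphisms carries the Shelukhin norm $\nu_S$ \cite{Sh}, the Fraser--Polterovich--Rosen norm $\nu_{FPR}$ \cite{FPR}, and the discriminant and oscillation norms $\nu_d$, $\nu_{osc}$ of Colin and Sandon \cite{CS}. Each of them has a version on the universal cover. \emph{All our formulas for these four norms hold both for the time-one map and for the class of the path in the universal cover.}

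A compactly supported Hamiltonian $K$ on $\R^{2n}$ generates a Hamiltonian path $\psi_K=\{\psi_K^t\}_{t\in[0,1]}$. Seen as a function on $\R^{2n}\times S^1$, it also generates a contact path $\phi_K$, called the \emph{lift} of $\psi_K$. Let $H\neq 0$ be autonomous, with Hessian of operator norm less than $2\pi$, and put $M=\max|H|$. Arlove \cite{Ar} proved that $\phi_H$ is a geodesic for $\nu_S$, with $\nu_S(\phi_H^1)=M$ and $\nu_{FPR}(\phi_H^1)=\lceil M\rceil$. If $0$ is a regular value of $H$ in the interior of its support, he also showed that $\phi_H$ is a geodesic of length $\lfloor M\rfloor+1$ for $\nu_d$, and for $\nu_{osc}$ when $H$ does not change sign. He then asked which Hofer geodesics lift to contact geodesics.

Allais and Arlove \cite{AA2} later characterized the \emph{locally} minimizing paths of the Shelukhin norm on a class of closed contact manifolds, with an answer parallel to that of \cite{BP}. Moreover, Viterbo's spectral invariants, which are the usual way to prove that a path in $\R^{2n}$ is minimizing, extend to $\Cont_0^c$ by the work of Sandon \cite{Sa}. One could therefore expect every Hofer geodesic to lift, once the two lengths are normalized in the same way. Our main result disproves this.

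To rule out any effect of normalization we use
\[
\rho^+(\psi)=\inf\Big\{\int_0^1\max K^t\,dt\ \Big|\ \psi_K^1=\psi\Big\}.
\]
Replacing $\max K^t$ by $\max K^t-\min K^t$, or by $\max|K^t|$, gives the two usual versions $\|\cdot\|$ and $\|\cdot\|_\infty$ of the Hofer norm. Both dominate $\rho^+$. So if $H\geq0$ is autonomous and $\rho^+(\psi_H^1)=\max H$, then $\psi_H$ is a geodesic for both.

\begin{theorem}\label{thm:main}
For every $n\geq1$ there exist $\eps>0$ and a smooth compactly supported function $H:\R^{2n}\to\R_{\geq0}$, with $\max H=1+\eps$, that has the following properties.
\begin{enumerate}
\item The path $\psi_H$ is a Hofer geodesic. More precisely,
\[\rho^+(\psi_H^1)=\|\psi_H^1\|=\|\psi_H^1\|_\infty=1+\eps.\]
\item Its lift $\phi_H$ is a geodesic neither for $\nu_S$ nor for $\nu_{osc}$. More precisely,
\[\nu_S(\phi_H^1)=1-\eps,\qquad \nu_{FPR}(\phi_H^1)=\nu_{osc}(\phi_H^1)=1.\]
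\end{enumerate}
\end{theorem}

Lifts are exactly the compactly supported paths that preserve $\alpha$. Hence the Shelukhin norm of a strict contactomorphism can be smaller than the norm defined by strict paths only, with which it is compared in \cite{Sh}. This already happens for $C^1$-small Hamiltonians.

\begin{corollary}
There are autonomous Hamiltonians with arbitrarily small $C^1$-norm and support that generate Hofer geodesics whose lifts are not geodesics for $\nu_S$.
\end{corollary}

\begin{proof}
For an integer $N\geq1$ put $H_N(p)=H(\sqrt N p)/N$. By rescaling, $\rho^+(\psi^1_{H_N})=(1+\eps)/N$. The covering $(p,z)\mapsto(\sqrt Np,Nz)$ pulls $\alpha$ back to $N\alpha$. Lifting contact paths through it gives $\nu_S(\phi^1_{H_N})\leq(1-\eps)/N$.
\end{proof}

So some hypothesis is needed in Arlove's theorems. The next result shows that a much weaker one is enough.

\begin{theorem}\label{thm:positive}
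Let $h:[0,1]\times\R^{2n}\times S^1\to\R$ be a compactly supported Hamiltonian with $M=\max|h|>0$, and put $m=\lfloor M\rfloor+1$. Suppose that for one choice of sign and some symplectomorphism $\Psi$ of $\R^{2n}$
\begin{equation}\label{eq:paraboloid}
\pm h^t(p,z)\geq M-\pi|\Psi(p)|^2\qquad\text{for all }t,p,z.
\end{equation}
Then $\phi_h$ is a geodesic for $\nu_S$, and
\[\nu_S(\phi_h^1)=M,\qquad \nu_{FPR}(\phi_h^1)=\lceil M\rceil,\qquad \nu_{osc}(\phi_h^1)=m.\]
Suppose in addition that $h^t(p,z)=H(p)$ and that $H$ has no non-constant closed orbit of period at most $1/m$. If $0$ is a regular value of $H$ in the interior of its support, then $\phi_h$ is a geodesic of length $m$ for $\nu_d$, and also for $\nu_{osc}$ when $H$ does not change sign. If it is not, then $\nu_d(\phi_h^1)=\max\{m,2\}$.
\end{theorem}

The Hessian bound implies \eqref{eq:paraboloid}, by Taylor's formula at an extremum, and it excludes non-constant closed orbits of period at most $1$. So Theorem \ref{thm:positive} contains the theorems of \cite{Ar}. On the following class, condition \eqref{eq:paraboloid} is optimal.

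\begin{theorem}\label{thm:toric}
Identify $\R^{2n}$ with $\CC^n$ and let $H(p)=f(\pi|p_1|^2,\dots,\pi|p_n|^2)$, where $f\neq0$ is smooth, compactly supported in $[0,\infty)^n$ and non-increasing in each variable. Put
\[\sigma=\min_{p\in\CC^n}\big(H(p)+\pi|p|^2\big).\]
Then
\[\nu_S(\phi_H^1)=\|\psi_H^1\|_\infty=\sigma,\qquad \nu_{osc}(\phi_H^1)=\lfloor\sigma\rfloor+1,\qquad \lceil\sigma\rceil\leq\nu_{FPR}(\phi_H^1)\leq\lfloor\sigma\rfloor+1.\]
In particular $\phi_H$ is a geodesic for $\nu_S$ if and only if $H\geq\max H-\pi|p|^2$.
\end{theorem}

We do not obtain a criterion that decides, for an arbitrary Hofer geodesic, whether it lifts.

Let us describe the example of Theorem \ref{thm:main}. The graph of $H$ has a peak of height $1+\eps$. The peak is surrounded by a moat, and the moat by a wide plateau of height $1-\eps$. To lower the peak one has to move it off itself, and the plateau leaves almost no energy for this outside the moat. We prove that the moat is too narrow for a Hamiltonian isotopy. Spectral invariants cannot show this, since they bound $\nu_S$ from below as well. Instead we show that a shorter path would allow us to displace a Lagrangian torus in $S^2\times\CC^n$ with too little energy. For contact isotopies, on the other hand, the moat is wide enough, because $\{\pi|p_1|^2<1\}\times S^1$ is contactomorphic to all of $\R^{2n}\times S^1$.

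Several ingredients come from earlier work. The contactomorphism just mentioned is a variant of the twist maps of Eliashberg, Kim and Polterovich \cite{EKP}, and we combine it with Sikorav's trick (see \cite[Section 5.6]{HZ} and \cite{BIP}). Turning a shorter path into a symplectic embedding is an idea of \cite{LM}, see also \cite{Po}. The displacement estimate is due to Fukaya, Oh, Ohta and Ono \cite{FOOO}, following Hind \cite{Hi}. Condition \eqref{eq:paraboloid} is a contact form of the criterion of \cite{LM} by balls under the graph. For $n=1$, the spectral invariants of autonomous Hamiltonians, of which $\sigma$ is an instance, were computed in \cite{HLS}.

Section \ref{sec:def} contains the definitions and the facts we need about Sandon's translation selector. In Section \ref{sec:short} we shorten paths, and in Section \ref{sec:hofer} we prove the lower bound for $\rho^+$. The three theorems are proved in Section \ref{sec:proofs}.

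\section{Basic definitions}\label{sec:def}

We write $p=(p_1,\dots,p_n)=(p_1,p')\in\CC^n$ with $p_j=x_j+iy_j=|p_j|e^{2\pi i\vartheta_j}$, and
\[A_j=\pi|p_j|^2,\qquad A'=\pi|p'|^2,\qquad A=A_1+A',\]
where $A'=0$ if $n=1$. A function of $A_1,\dots,A_n$ is called \emph{toric}. We use $\omega=\sum dx_j\wedge dy_j$ and $\iota_{X_K}\omega=-dK$, so that the flow of $A_j$ has period $1$. The path $\psi_K^t\psi_L^t$ is generated by $K^t+L^t\circ(\psi_K^t)^{-1}$, and the path $(\psi_K^t)^{-1}\psi_L^t$ by $(L^t-K^t)\circ\psi_K^t$.

The contact path $\phi_h$ generated by $h$ is defined by $\alpha(\frac{d}{dt}\phi_h^t)=h^t\circ\phi_h^t$. The lift $\phi_K^t$ is the only compactly supported diffeomorphism that covers $\psi_K^t$ and preserves $\alpha$. Hence lifting respects products and homotopies. Homotopies of paths always have fixed endpoints.

\subsection{The different norms}

We define the norms on the universal cover. The norm of an element of $\Cont_0^c$ is the infimum over its preimages. It is therefore enough to prove upper bounds on the cover and lower bounds on the group.

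The Shelukhin length of $\phi_h$ is $\int_0^1\max|h^t|\,dt$, and $\nu_S$ is its infimum over the class. The norm $\nu_{FPR}$ is the least integer $m\geq0$ such that the class is generated by a Hamiltonian $\leq m$ and also by a Hamiltonian $\geq-m$.

A \emph{discriminant point} of $\phi$ is a fixed point at which $\phi^*\alpha=\alpha$. A path $\{\phi^t\}$ is \emph{embedded} if, for $s\neq t$, the map $(\phi^s)^{-1}\phi^t$ has no discriminant point in the interior of the support of the path. It is \emph{positive} or \emph{negative} if its Hamiltonian is so on this interior. The norm $\nu_d$ is the least number of embedded paths whose product represents the class. For $\nu_{osc}$ one uses products of embedded paths that are each positive or negative. It is the least $m$ such that the class has such a decomposition with at most $m$ positive factors, and also one with at most $m$ negative factors. The discriminant and oscillation lengths of a path are given by the same counts, the factors now being consecutive pieces of that path.

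\subsection{The translation selector}

Lift $\phi\in\Cont_0^c$ to the map of $\R^{2n}\times\R$ that is the identity for large $|p|$. The \emph{spectrum} of $\phi$ is the set of $s\in\R$ such that this map sends some point $(p,z)$ at which it preserves $\alpha$ to $(p,z+s)$.

\begin{theorem}[Sandon \cite{Sa} for 1 and 2, Arlove {\cite[Section 5]{Ar}} for 3 and 4]\label{thm:selector}
There is a map $c:\Cont_0^c\to\R_{\geq0}$ with the following properties.
\begin{enumerate}
\item The number $c(\phi)$ lies in the spectrum of $\phi$, and $c$ is continuous along smooth paths.
\item If $h\leq k$ then $c(\phi_h^1)\leq c(\phi_k^1)$.
\item If $H:\R^{2n}\to\R$ is compactly supported with Hessian of norm less than $2\pi$, then $c(\phi_H^1)=\max H$.
\item If $\phi\neq\Id$ and $\bar c=\max\{c(\phi),c(\phi^{-1})\}$, then $\nu_S(\phi)\geq\bar c$, $\nu_{FPR}(\phi)\geq\lceil\bar c\rceil$, and both $\nu_d(\phi)$ and $\nu_{osc}(\phi)$ are at least $\lfloor\bar c\rfloor+1$.
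\end{enumerate}
\end{theorem}

Call a compactly supported function $H:\R^{2n}\to\R$ \emph{slow} if it has no non-constant closed orbit of period at most $1$. An example is $f(A)$ with $|f'|<1$. If $H$ is slow and $0<t\leq1$, the fixed points of $\psi_H^t$ are the critical points of $H$, and over such a point $\phi_H^t$ is the translation by $tH(p)$. We will use two consequences.
\begin{itemize}
\item[(S1)] The spectrum of $\phi_H^t$ is $t$ times the set of critical values of $H$.
\item[(S2)] If $0<|H|<1$ at every critical point in the interior of $\Supp H$, then $\phi_H$ is embedded.
\end{itemize}

\section{Shortening of paths}\label{sec:short}

\subsection{Hamiltonian paths supported in a cylinder}

We need Sikorav's trick with a pointwise bound.

\begin{lemma}\label{lem:sikorav}
Let $b:\CC^n\to\R$ have compact support in $\{A_1<\gamma\}$ and let $\eta>0$. Then $\psi_b$ is homotopic to a path $\psi_K$, where $K$ is compactly supported and
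\[|K^t|\leq\frac\gamma2+\min\Big\{\frac\gamma2,\frac{\gamma+A_1}{\pi}\Big\}+\eta .\]
If $b$ is supported in $\{A'\leq R\}$, then so is $K$.
\end{lemma}

\begin{proof}
Write $\gamma=\pi r^2$. On the slab $\{|y_1|<r\}$ consider $P=\int_0^{y_1}2\sqrt{r^2-s^2}\,ds$. We have $|P|\leq\gamma/2$ and $|P|\leq2r|p_1|\leq(\gamma+A_1)/\pi$. The flow $T^t$ of $P$ translates each line parallel to the $x_1$-axis by $t$ times the length of its intersection with $\{A_1<\gamma\}$. So the sets $T^j\{A_1<\gamma\}$, $j\in\mathbb Z$, are pairwise disjoint. Choose an integer $N>\max|b|/\eta$ and put
\[g=\prod_{j=0}^{N-1}T^j\psi_b^{1-j/N}T^{-j},\qquad E=\frac1N\sum_{j=1}^Nb\circ T^{-j},\qquad u^t=T^tg^{-1}T^{-t}g .\]
These have compact support in the slab, and we extend them trivially to $\CC^n$. Note that $|E|\leq\eta$.

The map $u^1$ equals $\psi_b^1$ on $\{A_1<\gamma\}$. It equals $T^j\psi_b^{-1/N}T^{-j}$ on $T^j\{A_1<\gamma\}$ for $1\leq j\leq N$, and it is the identity elsewhere. Hence the path $u^t\psi_E^t$ ends at $\psi_b^1$. It is generated by
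\[K^t=P-P\circ g\circ T^{-t}+E\circ(u^t)^{-1},\]
which satisfies the required bound. The claim on the support holds because $T^t$ preserves $p'$. Finally, apply the construction to $sb$, $s\in[0,1]$, with the same $N$. This gives a smooth family of paths from $\Id$ to $\psi_b^s$ that is constant for $s=0$. So $\psi_K$ is homotopic to $\psi_b$.
\end{proof}

\subsection{Contact paths confined to a cylinder}

The path just constructed goes far away in the $p_1$-direction. Contact paths can avoid this.

\begin{proposition}\label{prop:contact}
Let $b$ be a toric function with compact support in $\{A_1<8/15,\ A'\leq R\}$. Then $\phi_b$ is homotopic to a path $\phi_k$, where $|k|\leq0.95$ and $k$ has compact support in $\{A_1<1,\ A'\leq3R\}\times S^1$.
\end{proposition}

\begin{proof}
In the coordinate $\theta=z-\frac12\sum x_jy_j\in S^1$ we have $\alpha=d\theta+\sum A_j\,d\vartheta_j$. Consider the diffeomorphism
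\[F:\{A_1<1\}\times S^1\to\CC^n\times S^1,\qquad F(p,\theta)=\Big(\frac{(e^{2\pi i\theta}p_1,\,p')}{\sqrt{1-A_1}},\ \theta\Big).\]
It satisfies $A_j\circ F=A_j/(1-A_1)$ and
\[F^*\alpha=d\theta+\frac{A_1\,d\theta+\sum A_j\,d\vartheta_j}{1-A_1}=\frac{\alpha}{1-A_1}.\]
So for every compactly supported $K$ the path $F^{-1}\phi_KF$ is generated by
\begin{equation}\label{eq:twist}
k=(1-A_1)\,(K\circ F)=\frac{K}{1+A_1}\circ F .
\end{equation}
In particular $\phi_b=F^{-1}\phi_{\hat b}F$, where $\hat b=(1+A_1)\,(b\circ F^{-1})$. Since $b$ is toric, $\hat b$ does not depend on $\theta$. Its support is a compact subset of $\{A_1<8/7,\ A'\leq15R/7\}$.

Apply Lemma \ref{lem:sikorav} to $\hat b$ with $\gamma=8/7$ and $\eta=0.01$. As $\frac87(\frac12+\frac1\pi)<0.94$, we obtain $K$ with $|K|\leq0.95\,(1+A_1)$ such that $\phi_K$ is homotopic to $\phi_{\hat b}$. Define $k$ by \eqref{eq:twist} and extend it by zero. Then $|k|\leq0.95$ and $\phi_k$ is homotopic to $\phi_b$. The support is as claimed because $A'\leq A'\circ F$.
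\end{proof}

\section{A lower bound for the Hofer norm}\label{sec:hofer}

In this section we fix $0<a<B<2a$, $S=100a$ and $R\geq nS$. We consider the Lagrangian torus $Z$ and the convex set $Q\supset Z$ given by
\[Z=\{A_1=a,\ A_2=\dots=A_n=S\},\qquad Q=\{A_1\leq B,\ A'\leq R\}.\]

\begin{theorem}\label{thm:hofer}
There is $\eps_0>0$, depending only on $n,a,B,R$, with the following property. Let $0<M<2a$ and let $H:\CC^n\to[0,M]$ be smooth and compactly supported. If $H=M$ on $Z$ and $H\geq M-\eps_0A$ outside $Q$, then $\rho^+(\psi_H^1)=M$.
\end{theorem}

Note that $H$ may take any values in $[0,M]$ on $Q\setminus Z$. The only non-elementary input of the proof is the following result. Here $S^2(\lambda)$ is the sphere of area $\lambda$, and energy is measured by $\int_0^1(\max K^t-\min K^t)\,dt$.

\begin{theorem}[Fukaya--Oh--Ohta--Ono \cite{FOOO}]\label{thm:fooo}
In $X=S^2(2a)\times\CC^n$, the product of the equator with $n$ round circles of area $S$ has displacement energy at least $S$.
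\end{theorem}

This is the estimate behind their theorem on the displacement of polydiscs, and we recall how it arises. A compactly supported isotopy of $X$ takes place in $S^2(2a)\times S^2(\lambda)^n$ for some $\lambda>2S$. There the torus is a toric fibre with potential function $T^a(y_0+y_0^{-1})+\sum_{j=1}^n(T^Sy_j+T^{\lambda-S}y_j^{-1})$. At $y=(1,\dots,1)$ its partial derivatives are $0$ and $T^S-T^{\lambda-S}$, so the Floer cohomology has torsion exponent $S$. This exponent bounds the displacement energy from below by \cite[Theorem 7.2]{FOOO}.

We work in $\CC^{n+1}$ with coordinates $(p,w)$ and put $v=\pi|w|^2$. We regard $\{A_1<2a\}\subset\CC^{n+1}$ as an open subset of $X$. The torus of Theorem \ref{thm:fooo} is then $Z\times\{v=S\}$.

\subsection{Bending a hyperplane into a cylinder}

Let $\mathcal C=Q\times\{v\leq10S\}$ and $\Pi=\CC^n\times\{0\}$.

\begin{lemma}\label{lem:bend}
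There are an open set $U\subset\CC^{n+1}$ and a symplectic embedding $e:U\to\{A_1<2a\}$ with the following properties. The set $U$ contains $\mathcal C$, $\Pi$, and all points of $\{v<2a\}$ outside a compact set, and $e$ is the identity on $\mathcal C$.
\end{lemma}

\begin{proof}
The flow of $J=\operatorname{Im}(\bar p_1w)$ is $(p_1,w)\mapsto(p_1\cos s+w\sin s,\,w\cos s-p_1\sin s)$. The functions $J$, $\varrho=A_1+v$ and $A'$ Poisson commute. Fix $B_1\in(B,2a)$. Choose a smooth function $\tau_0:[0,\infty)\to[0,\pi/2]$, equal to $0$ on $[0,B_1]$ and to $\pi/2$ near infinity, such that
\[\varrho\cos^2\tau_0(\varrho)<2a\ \text{ for all }\varrho,\qquad \varrho\cos^2\tau_0(\varrho)>B\ \text{ for }B<\varrho\leq B+10S .\]
Let $\chi:[0,\infty)\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[0,R+1]$. Put
\[\tau=\chi(A')\,\tau_0(\varrho)+(1-\chi(A'))\,\pi/2,\]
and let $\Phi$ be the time-one map of the Hamiltonian $\tau J$.

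The image of a point under $\Phi$ is obtained by following the flow of $J$ for time $\tau$, and then the flows of $\varrho$ and $A'$ for certain times. The last two flows preserve $A_1$, $A'$ and $v$. So $\Phi$ is a symplectomorphism of $\CC^{n+1}$ that preserves $\varrho$ and $A'$, and it has three further properties.
\begin{itemize}
\item It is the identity on $\mathcal N=\{\varrho<B_1,\ A'<R+1\}$, which contains $\Pi\cap\mathcal C$.
\item Outside a compact set, $A_1\circ\Phi=v$.
\item On $\Pi$ we have $A_1\circ\Phi=\varrho\cos^2\tau<2a$. Moreover, if $x\in\Pi$ and $\Phi(x)\in\mathcal C$, then $A'\leq R$, $\varrho\leq B+10S$ and $\varrho\cos^2\tau_0(\varrho)\leq B$ at $x$. This forces $\varrho\leq B$, so $x\in\mathcal N$.
\end{itemize}
Thus the closed set $\Pi\setminus\mathcal N$ misses $\mathcal C\cup\Phi^{-1}(\mathcal C)$. Choose a compact neighbourhood $\mathcal C'\subset\{A_1<2a\}$ of $\mathcal C$ such that $\Pi\setminus\mathcal N$ still misses $\mathcal K=\mathcal C'\cup\Phi^{-1}(\mathcal C')$. Let $U_1$ be the interior of $\mathcal C'$, and put
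\[U_2=\Phi^{-1}\{A_1<2a\}\setminus(\mathcal K\setminus\mathcal N),\qquad U=U_1\cup U_2 .\]
The set $U$ is open and contains the required sets. Define $e=\Id$ on $U_1$ and $e=\Phi$ on $U_2$. If $x\in U_2$ and one of $x$, $\Phi(x)$ lies in $U_1$, then $x\in\mathcal K$, hence $x\in\mathcal N$ and $\Phi(x)=x$. So $e$ is well defined and injective.
\end{proof}

We now choose $\eps_0>0$ so small that
\begin{equation}\label{eq:eps}
\{v\leq\eps_0A,\ v<2a\}\subset U .
\end{equation}
This is possible because $U$ contains a neighbourhood of $\Pi$, as well as all points with $v<2a$ and $A$ large.

\subsection{The embedding given by a shorter path}

Let $H$ be as in Theorem \ref{thm:hofer} and put $G=M-H\geq0$. Endow $W=\CC^n\times S^1\times\R$, with coordinates $(p,t,v)$, with the form $\omega+dt\wedge dv$. The formula $w=\sqrt{v/\pi}\,e^{-2\pi it}$ identifies $\{v>0\}\subset W$ symplectically with $\CC^{n+1}\setminus\Pi$. Consider the following subsets of $\CC^{n+1}$:
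\[\Omega=\big(Q\times\{v\leq M\}\big)\cup\big\{v\leq\min\{M,\eps_0A\}\big\},\qquad \Omega'=U\cap\{v<2a\}.\]
The set $\Omega$ is a closed star-shaped neighbourhood of the origin, and $\Omega\subset\Omega'$ by \eqref{eq:eps}. The hypotheses on $H$ imply that $\Omega$ contains $\{v\leq G(p)\}$. So the complement $O$ of $\Omega$ lies in $\{v>G(p)\}$, and we may also view it as a subset of $W$.

\begin{lemma}\label{lem:embedding}
Suppose that $\rho^+(\psi_H^1)<M$. Then for some $\delta\in(0,a)$ there is a symplectic embedding
\[\iota:V=\{(p,t,v)\in W\mid v>G(p)-\delta\}\longrightarrow\CC^{n+1}\]
that is the identity on $\CC^{n+1}\setminus\Omega'$.
\end{lemma}

\begin{proof}
\emph{Step 1: an embedding that is the identity at infinity.} Take $K$ with $\psi_K^1=\psi_H^1$ and $\int_0^1\max K^t\,dt<M$. After reparametrizing time we may assume that $K^t=0$ for $t$ near $0$ and $1$, and that $K\leq M-2\delta$ for some $\delta>0$. Then $\delta\leq M/2<a$. The loop $\ell^t=(\psi_K^t)^{-1}\psi_H^t$ is generated by $L^t=(H-K^t)\circ\psi_K^t$. Since $L^t=H$ for $t$ near $0$ and $1$, the loop is smooth in $t\in S^1$. Moreover
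\begin{equation}\label{eq:loop}
L^t\circ\ell^t=H-K^t\circ\psi_H^t\geq2\delta-G .
\end{equation}
For $0<s\leq1$ consider the suspension of the rescaled loop,
\[\Sigma_s(p,t,v)=\big(s\,\ell^t(p/s),\ t,\ v+s^2L^t(\ell^t(p/s))\big).\]
We have $\Sigma_1^*\omega=\omega-dt\wedge d(L\circ\ell)$, so $\Sigma_1$ is a symplectomorphism of $W$. The same holds for every $\Sigma_s$. These maps commute with translations in $v$, and they are the identity for $p$ outside a fixed ball. Choose $s_0\in(0,1)$ with $s_0^2\max|L|\leq\delta$. By \eqref{eq:loop}, the map $\Sigma=\Sigma_{s_0}^{-1}\Sigma_1$ sends $V$ into $\{v>0\}$.

The maps $\Sigma_s^{-1}\Sigma_1$, $s\in[s_0,1]$, form a symplectic isotopy between $\Id$ and $\Sigma$. It is stationary on the region where $|p|$ is large, which is connected and carries $H_1(W)$. So it is generated by a Hamiltonian that vanishes on this region, and this Hamiltonian does not depend on $v$. Multiply it by a cut-off function of $v$ equal to $1$ for $v\leq v_0$ and to $0$ for $v\geq v_0+1$. The new vector field is bounded, so it generates an isotopy from $\Id$ to some map $\Sigma'$. If $v_0$ is large, then $\Sigma'=\Sigma$ on $\Sigma^{-1}\{v\leq0\}$. Hence $\Sigma'^{-1}\{v\leq0\}=\Sigma^{-1}\{v\leq0\}$, and this set misses $V$. Therefore $j=\Sigma'|_V$ is a symplectic embedding of $V$ into $\CC^{n+1}$. It is the identity on $O\setminus\mathcal B$ for some closed ball $\mathcal B\subset\CC^{n+1}$ centred at the origin.

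\emph{Step 2: shrinking the support.} We use the extension after restriction argument of \cite{EH}, with infinity in place of the origin. Since $\Omega$ is star-shaped, $j_s(x)=j(sx)/s$ defines a symplectic embedding of $O$ for every $s\geq1$. All these embeddings are the identity outside $\mathcal B$. Since $\Omega$ is a neighbourhood of the origin, $j_{s_1}=\Id$ on $O$ for some large $s_1$.

The closed $1$-forms $\beta_s=\omega_{\CC^{n+1}}(\partial_sj_s,dj_s\,\cdot\,)$ on $O$ vanish outside $\mathcal B$. So the functions $F_s(x)=\int_1^\infty(\beta_s)_{rx}(x)\,dr$ vanish outside $\mathcal B$ and satisfy $dF_s=-\beta_s$. Let $\zeta$ be a function with compact support in $O$ that equals $1$ near the compact set $\mathcal B\setminus\Omega'$. The Hamiltonians $(\zeta F_s)\circ j_s^{-1}$, extended by zero, generate an isotopy $\Theta_s$ of $\CC^{n+1}$ with $\Theta_1=\Id$. It satisfies $\Theta_s\circ j=j_s$ on $\CC^{n+1}\setminus\Omega'$. We take $\iota=\Theta_{s_1}\circ j$.
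\end{proof}

\subsection{Displacement of a torus and proof of Theorem \ref{thm:hofer}}

The \emph{length} of an exact Lagrangian isotopy is the time integral of the oscillation of its Hamiltonian on the moving Lagrangian. For a closed connected Lagrangian, such an isotopy is induced by a compactly supported Hamiltonian isotopy whose energy is this length. To see this, normalize the Hamiltonian to vanish at a marked point, extend it to a tubular neighbourhood by the projection, and cut it off.

\begin{proof}[Proof of Theorem \ref{thm:hofer}]
Clearly $\rho^+(\psi_H^1)\leq M$. Suppose that the inequality is strict, and take $\delta$ and $\iota$ from Lemma \ref{lem:embedding}. Put $\mathbb A=S^1\times(-\delta,10S]$. Since $G=0$ on $Z$, we have $Z\times\mathbb A\subset V$.

We claim that $\iota(Z\times\mathbb A)\subset U$. Let $x\in Z\times\mathbb A$. If $x$ belongs to $\CC^{n+1}\setminus\Omega'$, then $\iota(x)=x\in\mathcal C$. Otherwise $\iota(x)\in\Omega'$, because $\iota$ is injective. This proves the claim. So every embedded closed curve $\Gamma\subset\mathbb A$ gives a Lagrangian torus
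\[\Lambda(\Gamma)=e\circ\iota\,(Z\times\Gamma)\subset X .\]
Disjoint curves give disjoint tori, and an exact isotopy of curves gives an exact isotopy of tori of the same length. If $\Gamma\subset\{v\geq2a\}$, then $\Lambda(\Gamma)=Z\times\Gamma$.

Let $D(t,v)=(t,v-\delta)$, which is a symplectomorphism from $\CC\setminus\{0\}$ onto $S^1\times(-\delta,\infty)$. Define $r_\pm$ and $d$ by
\[\pi r_-^2=S,\qquad \pi r_+^2=S+\delta,\qquad \pi d^2=3a,\]
and fix $r\in(r_-,r_+)$. Note that $r_+-r_-<d<r_-$. Let $C_\pm(x)\subset\CC$ be the circle of radius $r_\pm$ centred at $x\in[r-d,r+d]$. All these circles lie in $\{|w|\leq3r_+\}\subset\{v\leq10S\}$. The circles $C_-(r)$ and $C_+(r)$ are disjoint and miss the origin, so the tori
\[\Lambda_\pm=\Lambda(DC_\pm(r))\]
are disjoint. We join them by five exact isotopies. We use the fact that translating a circle of radius at most $r_+$ by a distance $d$ has length at most $2r_+d$.
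\begin{enumerate}
\item Translate $C_-(r)$ to $C_-(r+d)$. The circle never meets the origin, and it ends in $\{v>3a\}$. Applying $D$ and $\Lambda$, we move $\Lambda_-$ to $Z\times DC_-(r+d)$ with length at most $2r_+d$.
\item Move $Z\times DC_-(r+d)$ to $Z\times C_-(r+d)$ by increasing $v$. The curves stay in the half-plane $\operatorname{Re}w>0$, where this motion is generated by $\delta t$. The length is at most $\delta$.
\item Translate $Z\times C_-(r+d)$ to $Z\times C_-(r-d)$ in $X$. The length is at most $4r_+d$.
\item The circles $C_\pm(r-d)$ surround the origin. So they are graphs $v=f_\pm(t)$, with $0<f_-<f_+$, $f_+>3a$ and $\int_0^1(f_+-f_-)\,dt=\delta$. Interpolating linearly between $f_-$ and $f_+-\delta$ moves $Z\times C_-(r-d)$ to $Z\times DC_+(r-d)$. This motion is generated by a primitive of $f_+-f_--\delta$ on $S^1$, so its length is at most $\delta$.
\item We have $Z\times DC_+(r-d)=\Lambda(DC_+(r-d))$. Translate $C_+(r-d)$ to $C_+(r)$. The circle never meets the origin, so applying $D$ and $\Lambda$ brings us to $\Lambda_+$ with length at most $2r_+d$.
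\end{enumerate}
The total length is at most
\[8r_+d+2\delta\leq\frac8\pi\sqrt{303}\,a+2a<47a<S .\]
So the displacement energy of $\Lambda_-$ is less than $S$. On the other hand, the first two isotopies followed by a translation show that $\Lambda_-$ is Hamiltonian isotopic to $Z\times\{v=S\}$. This contradicts Theorem \ref{thm:fooo}.
\end{proof}

\section{Proof of the results}\label{sec:proofs}

\subsection{A lower bound for the translation selector}

\begin{lemma}\label{lem:lower}
Let $\sigma>0$ and let $\Psi$ be a symplectomorphism of $\R^{2n}$. If a compactly supported Hamiltonian satisfies $h^t(p,z)\geq\sigma-\pi|\Psi(p)|^2$ everywhere, then $c(\phi_h^1)\geq\sigma$.
\end{lemma}

\begin{proof}
Let $0<\sigma'<\sigma$ and $\mu=\max|h|$. Take $s_0>\sigma+\mu$ such that $h$ vanishes where $A\circ\Psi\geq s_0$. Choose a smooth compactly supported function $f:[0,\infty)\to\R$ with $|f'|<1$ as follows. It decreases linearly from $\sigma'$ to $-\mu$ on $[0,\sigma+\mu]$, it is at most $-\mu$ on $[\sigma+\mu,s_0]$, and it is non-positive beyond $s_0$.

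Then $K=f(A\circ\Psi)$ is slow, $K\leq h$ and $\max K=\sigma'$. By (S1), the continuous function $t\mapsto c(\phi_K^t)/t$ on $(0,1]$ takes its values among the critical values of $K$. By Sard's theorem it is constant. For small $t$ it equals $\sigma'$, by Theorem \ref{thm:selector}(3). Hence $c(\phi_h^1)\geq c(\phi_K^1)=\sigma'$, and we let $\sigma'$ tend to $\sigma$.
\end{proof}

\subsection{An upper bound for the oscillation norm}

Given an integer $m\geq1$, call \emph{bump} a smooth function $\beta=\beta_0(A)$ such that, for some $0<R_1<R_2$, we have $\beta_0=1$ on $[0,R_1]$, $-1/m<\beta_0'<0$ on $(R_1,R_2)$, and $\beta_0=0$ on $[R_2,\infty)$. Bumps exist for every $R_1$. The next lemma is in the spirit of the comparisons between norms in \cite{AA1}.

\begin{lemma}\label{lem:osc}
If $k$ is compactly supported and $|k|<m$, then the class of $\phi_k$ has oscillation norm at most $m$.
\end{lemma}

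\begin{proof}
Take $\mu$ with $\max|k|<\mu<m$, and a bump $\beta$ equal to $1$ near the support of $k$. By (S2), the path $\phi_{\mu\beta/m}$ is embedded, and it is positive. So $\phi_{\mu\beta}$ is a product of $m$ positive embedded paths.

The path $\varphi^t=(\phi_{\mu\beta}^t)^{-1}\phi_k^t$ is generated by $(k^t-\mu\beta)\circ\phi^t_{\mu\beta}$, so it is negative. On the compact invariant set $\{\beta=1\}\times S^1$ its vector field does not vanish. Hence its trajectories there are injective on all time intervals shorter than some fixed constant. On $\{0<\beta<1\}\times S^1$ it agrees with $\phi_{-\mu\beta}$, whose trajectories there are injective on $[0,1]$. So $\varphi$ can be cut into finitely many negative embedded paths. This gives a decomposition with $m$ positive factors. Replacing $\mu$ by $-\mu$ gives one with $m$ negative factors.
\end{proof}

\subsection{Construction of the example and proof of Theorem \ref{thm:main}}

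Take $a=0.52$, $B=1.02$, $S=52$ and $R=4nS$, and let $Z$, $Q$ and $\eps_0$ be as in Section \ref{sec:hofer}. Put $\eps=\min\{\eps_0/2,\,0.01\}$ and $M=1+\eps$, so that $M<2a$. Fix $R_0\geq M/\eps_0$ so large that $\{A\leq R_0\}\setminus Q$ contains a ball $\{\pi|p-p_0|^2\leq1\}$. We choose two smooth compactly supported toric functions.
\begin{itemize}
\item The \emph{peak} $b$ takes values in $[0,M]$, equals $M$ on $Z$, and is supported in $\{A_1<8/15,\ A'\leq nS\}$. This is possible because $a<8/15$.
\item The \emph{plateau} $H_0$ takes values in $[0,1-\eps]$, vanishes near $\{A_1\leq1,\ A'\leq3nS\}$, and equals $1-\eps$ on $\{A\leq R_0\}\setminus Q$.
\end{itemize}
Let $H=H_0+b$. The two supports are disjoint, so $0\leq H\leq M$ and $H=M$ on $Z$.

Outside $Q$ we have $A>1$, and therefore $M-\eps_0A\leq1-\eps$. Where $A>R_0$ we have $M-\eps_0A<0$. So $H\geq M-\eps_0A$ outside $Q$, and Theorem \ref{thm:hofer} gives $\rho^+(\psi_H^1)=1+\eps$. This proves the first assertion.

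By Proposition \ref{prop:contact}, $\phi_b$ is homotopic to a path $\phi_k$, where $|k|\leq0.95$ and the support of $k$ is disjoint from that of $H_0$. Hence $\phi_H=\phi_{H_0}\phi_b$ is homotopic to $\phi_{H_0}\phi_k=\phi_{H_0+k}$, and
\[|H_0+k|\leq1-\eps .\]
So the class of $\phi_H$ satisfies $\nu_S\leq1-\eps$ and $\nu_{FPR}\leq1$. By Lemma \ref{lem:osc} it also satisfies $\nu_{osc}\leq1$. Conversely, $H\geq1-\eps-\pi|p-p_0|^2$, so Lemma \ref{lem:lower} gives $c(\phi_H^1)\geq1-\eps$. By Theorem \ref{thm:selector}(4), the three upper bounds are equalities.

The Shelukhin length of $\phi_H$ is $1+\eps$. Its oscillation length is at least $2$, because $H\geq0$ and the points of $Z\times S^1$ are discriminant points of $\phi_H^{1/M}$. So $\phi_H$ is a geodesic for neither norm.\qed

\subsection{Proof of Theorem \ref{thm:positive}}

The inverse of $\phi_h^1$ is generated by $-h^{1-t}$. So for either sign in \eqref{eq:paraboloid}, Lemma \ref{lem:lower} gives $\max\{c(\phi_h^1),c((\phi_h^1)^{-1})\}\geq M$. By Theorem \ref{thm:selector}(4),
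\[\nu_S(\phi_h^1)\geq M,\qquad\nu_{FPR}(\phi_h^1)\geq\lceil M\rceil,\qquad\nu_{osc}(\phi_h^1)\geq m,\qquad\nu_d(\phi_h^1)\geq m .\]
The path $\phi_h$ itself attains the first two bounds, and the third is attained by Lemma \ref{lem:osc}.

Under the additional hypothesis, $H/m$ is slow and $|H/m|<1$. Suppose first that $0$ is a regular value in the interior of $\Supp H$. By (S2), cutting $\phi_H$ into $m$ equal pieces gives embedded paths. If $H$ does not change sign, then it has no zero in the interior of its support, so the pieces are all positive or all negative. This proves the claims on geodesics.

Suppose now that $H$ has a critical point $q$ of value $0$ in the interior of its support, and put $m'=\max\{m,2\}$. Let $\beta$ be a bump equal to $1$ near $\Supp H$, and set
\[H_j=H/m'+\eta_j\beta,\qquad \eta_1=\dots=\eta_{m'-1}=\eta,\qquad \eta_{m'}=-(m'-1)\eta .\]
For small $\eta>0$, each $H_j$ is slow and $|H_j|<1$. By Sard's theorem we can choose $\eta$ such that the numbers $-m'\eta_j$ are regular values of $H$. Then each $\phi_{H_j}$ is embedded, by (S2). The functions $H_j$ Poisson commute and their sum is $H$. So $\phi_H$ is a product of $m'$ embedded paths.

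It remains to see that $\nu_d(\phi_H^1)\geq2$ when $m=1$. In that case $H$ is slow and $|H|<1$, so $\phi_H^1$ moves every point where $H\neq0$. Hence the support of any path from $\Id$ to $\phi_H^1$ contains $\Supp H\times S^1$. The interior of this set contains the discriminant points $\{q\}\times S^1$ of $\phi_H^1$, so no such path is embedded.\qed

\subsection{Proof of Theorem \ref{thm:toric}}

We have $H\geq0$ and $H(0)=\max H>0$, so $\sigma>0$. Since $H\geq\sigma-A$, Lemma \ref{lem:lower} gives $c(\phi_H^1)\geq\sigma$. All the lower bounds now follow from Theorem \ref{thm:selector}(4) and from the inequality $\nu_S(\phi_H^1)\leq\|\psi_H^1\|_\infty$.

For the upper bounds, write $\sigma=\mu+a_1+\dots+a_n$ with $\mu=f(a_1,\dots,a_n)$, and let $\eta>0$. Choose a smooth function $\chi:[0,\infty)\to[0,\mu+2\eta]$ with $\chi(s)=s$ for $s\leq\mu+\eta$. By monotonicity, $H\leq\mu$ at every point where $A_j\geq a_j$ for all $j$. So the support of $H-\chi\circ H$ is covered by the cylinders $\{A_j<a_j+\eta\}$. A toric partition of unity gives
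\[H=\chi\circ H+b_1+\dots+b_n,\]
where $b_j$ is toric with compact support in $\{A_j<a_j+\eta\}$.

Toric functions Poisson commute, so $\psi_H=\psi_{\chi\circ H}\psi_{b_1}\cdots\psi_{b_n}$. Lemma \ref{lem:sikorav}, applied in the $j$-th coordinate, replaces $\psi_{b_j}$ by a homotopic path whose Hamiltonian has absolute value at most $a_j+2\eta$. Therefore $\psi_H$ is homotopic to a path $\psi_K$ with
\[|K|\leq\sigma+(2n+2)\eta .\]
Letting $\eta$ tend to $0$ gives the upper bound $\sigma$ for $\|\cdot\|_\infty$ and for $\nu_S$. For small $\eta$ we have $|K|<\lfloor\sigma\rfloor+1$. This bounds $\nu_{FPR}$ and, by Lemma \ref{lem:osc}, also $\nu_{osc}$.

Finally, the Shelukhin length of $\phi_H$ is $\max H$. It equals $\sigma$ exactly when $H\geq\max H-\pi|p|^2$.\qed

\end{document}
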